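\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\Box$\medskip}

\def\F{{\bf F}}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\A{{\bf A}}
\def\cO{\mathcal{O}}
\def\cG{\mathcal{G}}
\def\cA{\mathcal{A}}
\def\cL{\mathcal{L}}
\def\fp{\mathfrak{p}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fd{\mathfrak{d}}
\def\fa{\mathfrak{a}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\f{\varphi}
\def\iy{\infty}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Bianchi modular forms modulo $\ell$:\\ the number of non-vanishing twists}
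\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $f$ be a newform of weight $2$ over an imaginary quadratic field $K$, and let $\ell$ be a prime number outside a finite set depending on $f$. After division by a period, the central values $L(f,\chi,1)$ are algebraic numbers, and one can ask how many of them are non-zero modulo a prime above $\ell$.

We show that there is an ideal $\fm$, depending only on $f$, with the following property. For every prime ideal $\fp$ of large norm $q\not\equiv 0,1 \pmod \ell$, the number of such $\chi$ among the ray class characters modulo $\fm\fp$ is $\gg q^{1/7}/\log q$. The class number of $K$ is arbitrary. The proof rests on the fact that, in characteristic $\ell$, a non-constant solution of Manin's relations on $\F_q^\times$ involves many multiplicative characters.
\end{abstract}

\section{Introduction}

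Let $K$ be an imaginary quadratic field, with ring of integers $\cO$, discriminant $d_K$ and class number $h$. Let $f$ be a cuspidal newform over $K$, of weight $2$, level $\fn$ and trivial central character; for instance, $f$ may be attached to an elliptic curve over $K$. If $\chi$ is a Hecke character of finite order, let $L(f,\chi,s)$ be the finite part of the standard $L$-function of $f\otimes\chi$, with centre $s=1$. For a suitable period $\Omega$ (cf. \S\ref{symb}), the numbers
$$\cL(\chi)=L(f,\chi,1)/\Omega$$
are algebraic. Let $\ell$ be a prime number, let $\lambda$ be a prime of $\overline{\Z}$ above $\ell$, and put $k=\overline{\Z}/\lambda$. The problem is to count the $\chi$ of given modulus for which $\cL(\chi)\not\equiv 0 \pmod\lambda$.

Under various hypotheses, one knows that there are infinitely many such $\chi$ (cf. \cite{Na}, and \cite{St,AS} over $\Q$), and one can count them when the modulus runs through the powers of a fixed prime (cf. \cite{Kw1,Kw2}). For a varying prime modulus, a lower bound by a power of the modulus is known for Dirichlet $L$-values (cf. \cite{BS}); for newforms over $\Q$, see \cite{LS}, which gives $\gg X$ characters of modulus $\leq X$. We know of no lower bound by a power of a varying prime modulus for forms over $K$. We prove one in Theorem \ref{main}, with exponent $1/7$. One expects a positive proportion; this we do not prove, nor can we remove a fixed factor $\fm$ from the modulus.

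In what follows, $\fp$ is a prime ideal of $\cO$, with residue field $\F$ and norm $q$, and we always assume that
\begin{equation}\label{hyp}
q \text{ is odd}\qquad\text{and}\qquad \ell\nmid q(q-1).
\end{equation}
``Almost all'' means all but finitely many, the exceptions depending only on $f$ and $\Omega$.

\section{Preliminaries}

\subsection{Modular symbols}\label{symb}

Let $\A$ be the ring of finite ad\`eles of $K$, and let $U\subset\GL_2(\widehat\cO)$ be the group of matrices which are upper triangular modulo $\fn$. We put $a(t)=\mat t001$ and, for $g\in \GL_2(\A)$, $\Gamma_g=\SL_2(K)\cap gUg^{-1}$. The form $f$ defines, for each $g$, a closed $1$-form $\omega_g$ on hyperbolic $3$-space, rapidly decreasing at the cusps. For $\alpha,\beta\in{\bf P}^1(K)$ we write $\Phi(g;\alpha,\beta)=\Omega^{-1}\int_\alpha^\beta\omega_g$. Then
\begin{equation}\label{inv}
\Phi(g;\alpha,\beta)+\Phi(g;\beta,\beta')=\Phi(g;\alpha,\beta'),\qquad
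\Phi(\mu gu;\mu\alpha,\mu\beta)=\Phi(g;\alpha,\beta)
\end{equation}
for $\mu\in\GL_2(K)$ and $u\in U$. We use the following standard facts (cf. for instance \cite{Cr,Hi,Wi}).

\smallskip
(a) One can choose $\Omega\neq0$ so that all the values of $\Phi$ are algebraic integers. We fix such an $\Omega$.

(b) The \emph{period homomorphism} $\Gamma_g\to\overline\Z$, $\gamma\mapsto\Phi(g;\alpha,\gamma\alpha)$, does not depend on $\alpha$; hence it vanishes on unipotent elements. It is non-zero for at least one $g$, which we call $g_0$.

(c) On the vertical geodesic from $0$ to $\iy$, with height $y$, one has
$$\omega_g=\sum_{\xi\in K^\times}W(a(\xi)g)\,\kappa(|\xi|y)\,\frac{dy}{y},$$
where $W=\prod_v W_v$ is the normalized Whittaker newvector, whose values are algebraic, and $\kappa(y)$ is a constant multiple of $y^2K_0(4\pi y)$. We scale $\omega$ so that $\int_0^\iy\kappa(y)\,dy/y=1$.

\subsection{Sums over a ray class group}

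Let $J=\prod J_v$ be an open subgroup of $\widehat\cO^\times$ such that $a(J)g\subset gU$, and let $\chi$ be a character of the finite group $C=K^\times\backslash\A^\times/J$. Insert (c) in $\sum_{t\in C}\chi(t)|t|^s\int_0^\iy y^{2s}\omega_{a(t)g}$, unfold for $\mathrm{Re}(s)$ large, and continue to $s=0$. This gives
\begin{equation}\label{mellin}
\sum_{t\in C}\chi(t)\,\Phi(a(t)g;0,\iy)=\#(K^\times\cap J)\cdot\cL(\chi)\cdot\prod_v Q_v(0),
\end{equation}
where
$$Q_v(s)=L_v(f,\chi,1+s)^{-1}\sum_{t\in K_v^\times/J_v}\chi_v(t)|t|_v^s\,W_v(a(t)g_v).$$
Let $\varpi_v$ be a uniformizer. By the local theory (cf. \cite[\S\S2, 3]{JL}), $Q_v(s)$ is a Laurent polynomial in $\chi_v(\varpi_v)|\varpi_v|_v^s$. Its coefficients are algebraic, and depend only on $J_v$, $g_vU_v$ and $\chi_v|\cO_v^\times$. For fixed $\chi_v|\cO_v^\times$, the constant $1$ is a $\overline\Q$-linear combination of such polynomials. Finally $Q_v=1$ if $v\nmid\fn d_K$, $g_v\in U_v$ and $J_v=\cO_v^\times$.

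\subsection{Edges; the ideal $\fm$}

A double coset $\GL_2(K)gU$ is determined by the ideal class of $\det g$. Let $g_0,\ldots,g_{h-1}$ be representatives of these double cosets. Given a non-zero ideal $\fd$ of $\cO$, put
$$\cG=\{g\in\GL_2(\A)\ :\ g^{-1}\in M_2(\widehat\cO)\text{ and }\det g^{-1}\text{ divides }\fd\}.$$
This is a finite union of cosets $gU$, and it is stable under left multiplication by $\SL_2(\Z)$. We say that a pair of cusps is an \emph{edge for} $g$ if it is of the form $(\mu0,\mu\iy)$, with $\mu\in\GL_2(K)$ and $\mu^{-1}g\in\cG$. The set of edges for $g$ is stable under reversal and under $\Gamma_g$. A given pair of distinct cusps is an edge for $g$ as soon as $\fd$ is divisible enough.

\begin{lemma}\label{graph}
One can choose $\fd$ so that, for each $g=g_i$, there is a connected graph on a set of at least two cusps, stable under $\Gamma_g$, with the following properties:

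{\rm(i)} two adjacent vertices form an edge for $g$;

{\rm(ii)} any two neighbours of a vertex $\alpha$ are joined by a chain of edges for $g$ whose vertices are neighbours of $\alpha$.
\end{lemma}

\begin{proof}
Let $s$ run through a finite symmetric generating set of $\Gamma_g$, and $\tau$ through a finite symmetric generating set of the stabilizer of $\iy$ in $\Gamma_g$. Take $\Gamma_g\iy$ as set of vertices, and join $\gamma\iy$ to $\gamma s\iy$ whenever $s\iy\neq\iy$. This graph is connected. The neighbours of $\iy$ are the images of the $s\iy\neq\iy$ under the stabilizer. It is therefore enough to choose $\fd$ so that those of the finitely many pairs $(\iy,s\iy)$, $(s\iy,s'\iy)$, $(s\iy,\tau s\iy)$ which consist of distinct cusps are edges.
\end{proof}

We fix such a $\fd$ and put $\fm=\fd\fn$. If $g\in\cG$, the entries of $g$ lie in $\fd^{-1}\widehat\cO$; hence
\begin{equation}\label{stab}
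g^{-1}a(t)g\in U\qquad\text{for } t\in\widehat\cO^\times,\ t\equiv1\pmod\fm.
\end{equation}

\noindent{\it Example.} If $K=\Q(i)$ or $\Q(\sqrt{-3})$, one can take $g_0=1$, $\fd=\cO$, and the graph of all edges. It is connected by the Euclidean algorithm, and (ii) holds because $\cO$ is generated additively by its units. Thus $\fm=\fn$ for these two fields.

\section{The functions $\f_g$: a three-term relation}

We exclude the finitely many $\fp$ which divide $\fm d_K$, or at which some $g_i$ is not in $\GL_2(\cO_\fp)$. Put $P={\bf P}^1(\F)$; a bar over a cusp or a matrix denotes reduction modulo $\fp$. For $x\in P$, let $h_x\in\GL_2(K_\fp)$ be such that $h_x\cO_\fp^2$ is the inverse image in $\cO_\fp^2$ of the line $x$. For $x\in\F$ we may take $h_x=\mat{\varpi_\fp}{\tilde x}01$, where $\tilde x$ lifts $x$. Let $g[x]$ be obtained from $g$ by replacing $g_\fp$ by $h_x$. By (\ref{inv}),
\begin{equation}\label{equiv}
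\Phi((\mu g)[\bar\mu x];\mu\alpha,\mu\beta)=\Phi(g[x];\alpha,\beta)\qquad\text{for }\mu\in\GL_2(K)\cap\GL_2(\cO_\fp).
\end{equation}
For $g\in\cG$ we define $\f_g:\F^\times\to k$ by
$$\f_g(x)=\Phi(g[x];0,\iy)\bmod\lambda .$$

\subsection{Manin sets}

\begin{definition}
A set $\cA$ of functions $\F^\times\to k$ is a \emph{Manin set} if, for every $\f\in\cA$, there are $\f_0,\f_1,\f_2\in\cA$ such that
\begin{equation}\label{manin}
\f(x)=-\f_0(-1/x)\quad(x\neq0),\qquad \f(x)=\f_1(x-1)+\f_2\Big(\frac{x}{1-x}\Big)\quad(x\neq0,1).
\end{equation}
\end{definition}

\begin{proposition}\label{p1}
The $\f_g$, $g\in\cG$, form a Manin set.
\end{proposition}

\begin{proof}
As in \cite{Ma}, apply (\ref{equiv}) with $\mu=\mat0{-1}10$ for the first relation. For the second, cut the path from $0$ to $\iy$ at the cusp $1$, and apply (\ref{equiv}) with $\mu=\mat1{-1}01$ and $\mu=\mat10{-1}1$.
\end{proof}

\subsection{The characters occurring in $\f_g$}

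By (\ref{hyp}), a function $\F^\times\to k$ is in a unique way a linear combination of characters $\theta:\F^\times\to k^\times$. We say that $\theta$ \emph{occurs} in it if its coefficient is not $0$. (For the link between Manin symbols and twisted $L$-values over $\Q$, cf. \cite{Me}.)

\begin{proposition}\label{p2}
For almost all $\ell$, the following holds for every $\fp$ as above.

{\rm(i)} If $\chi$ is a character modulo $\fm\fp$, ramified at $\fp$, then $\cL(\chi)$ is $\lambda$-integral.

{\rm(ii)} If $\theta\neq1$ occurs in some $\f_g$, there is such a $\chi$ for which $\cL(\chi)$ is a $\lambda$-unit and $\chi^{-1}|\cO_\fp^\times$ reduces to $\theta$.
\end{proposition}

\begin{proof}
Suppose that, in (\ref{mellin}), the component at $\fp$ is $h_1$, that $J_\fp=1+\fp\cO_\fp$, and that $\chi$ is ramified at $\fp$. We have $W_\fp(a(t)h_1)=\psi_\fp(t)W_\fp(a(t\varpi_\fp))$, where $\psi_\fp$ is the additive character of the Whittaker model. Only the $t$ of valuation $-1$ contribute to $Q_\fp$. Thus $Q_\fp(0)$ is a Gauss sum times a root of unity; it is a $\lambda$-unit, since $\ell\nmid q$.

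(i) For $v\mid\fm d_K$ there are finitely many possible $\chi_v|\cO_v^\times$. For each of them, write $1$ as a linear combination of polynomials $Q_v$, with $J_v$ small. Then (\ref{mellin}) expresses $\#(K^\times\cap J)\,Q_\fp(0)\cL(\chi)$ as a linear combination of algebraic integers, with coefficients in a fixed finite subset of $\overline\Q$. This proves (i) for almost all $\ell$.

(ii) Let $J$ be the kernel of $\widehat\cO^\times\to(\cO/\fm\fp)^\times$. We have $a(t)h_1\in h_{\bar t}\,U_\fp$ for $t\in\cO_\fp^\times$. By this and (\ref{stab}), the function $\Psi(t)=\Phi(a(t)g[1];0,\iy)$ is defined on $C$, and $\f_g$ is the reduction of its pull-back under $\F^\times\to C$. The order of $C$ divides $h\cdot\#(\cO/\fm)^\times\cdot(q-1)$, so we may assume that it is prime to $\ell$. By Fourier inversion on $C$, there is a $\chi$ such that $\chi^{-1}|\cO_\fp^\times$ reduces to $\theta$ and $\sum\chi(t)\Psi(t)\not\equiv0\pmod\lambda$. Since $\cG/U$ is finite, the polynomials $Q_v$, $v\mid\fm d_K$, belong to a fixed finite set, and the $Q_v(0)$ are $\lambda$-integral for almost all $\ell$. So (\ref{mellin}) gives $\cL(\chi)\not\equiv0\pmod\lambda$.
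\end{proof}

\subsection{The $\f_g$ are not all constant}

The next statement is a form of Ihara's lemma (cf. \cite{Ri}). We need a theorem of Serre \cite{Se1}: if $\cO_S$ is a ring of $S$-integers of $K$ with infinitely many units, the unipotent elements of a principal congruence subgroup of $\SL_2(\cO_S)$ generate a subgroup whose index divides the number of roots of unity of $K$.

\begin{proposition}\label{p3}
For almost all $\ell$ and almost all $\fp$, one of the $\f_g$ is not constant.
\end{proposition}

\begin{proof}
Suppose that they are all constant. Choose $g=g_i$ so that the $g[x]$ belong to the double coset of $g_0$, and put $\Gamma=\Gamma_g$. For $x\in P$, write $\Phi_x(\alpha,\beta)=\Phi(g[x];\alpha,\beta)\bmod\lambda$.

Let $(\alpha,\beta)=(\mu0,\mu\iy)$ be an edge for $g$. Then $\mu\in\GL_2(\cO_\fp)$, so that $\bar\alpha\neq\bar\beta$. By (\ref{equiv}), $\Phi_x(\alpha,\beta)$ takes a constant value $e(\alpha,\beta)$ for $x\neq\bar\alpha,\bar\beta$. As $\#P>3$, these values add up to $0$ around any triangle of edges.

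The same constancy holds for any two vertices $\alpha,\beta$ of the graph of Lemma \ref{graph}. Indeed, take a path $\alpha=\alpha_0,\ldots,\alpha_r=\beta$, and let $x\neq\bar\alpha,\bar\beta$. If $\bar\alpha_j=x$, join $\alpha_{j-1}$ to $\alpha_{j+1}$ by a chain $\beta_0,\beta_1,\ldots$ of neighbours of $\alpha_j$. None of the $\beta_\nu$ reduces to $x$, hence
$$\Phi_x(\alpha_{j-1},\alpha_{j+1})=\sum_\nu e(\beta_\nu,\beta_{\nu+1})=e(\alpha_{j-1},\alpha_j)+e(\alpha_j,\alpha_{j+1}).$$
It follows that $\Phi_x(\alpha,\beta)=\sum_j e(\alpha_j,\alpha_{j+1})$, which does not depend on $x$. We again call this value $e(\alpha,\beta)$. The function $e$ is additive and $\Gamma$-invariant, so $\gamma\mapsto e(\alpha,\gamma\alpha)$ is a homomorphism $\Gamma\to k$, independent of the vertex $\alpha$.

Fix $x$, and put $\Gamma'=\Gamma_{g[x]}$. The elements of $\Gamma\cap\Gamma'$ fix $x$. Taking $\bar\alpha\neq x$, we see that our homomorphism agrees on $\Gamma\cap\Gamma'$ with the period homomorphism of $\Gamma'$ modulo $\lambda$. By (b), the latter is non-zero for almost all $\ell$.

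Let $\widetilde\Gamma$ be the group of elements of $\SL_2(K)$ which lie in $gUg^{-1}$ at all finite places other than $\fp$. It is dense in $\SL_2(K_\fp)$, hence it is the amalgam of $\Gamma$ and $\Gamma'$ along $\Gamma\cap\Gamma'$ (cf. \cite[II.1.4]{Se2}). We thus obtain a non-zero homomorphism $\widetilde\Gamma\to k$. A unipotent element of $\widetilde\Gamma$ fixes a half-line in the tree of $\SL_2(K_\fp)$, so it is conjugate in $\widetilde\Gamma$ to an element of $\Gamma'$; by (b), it lies in the kernel.

Choose, once and for all, an ideal $\fa$ such that every $g_iUg_i^{-1}$ contains the principal congruence subgroup of level $\fa$ of $\GL_2(\widehat\cO)$, and let $I$ be the largest of the indices. If $\fp\nmid\fa$, Serre's theorem, with $S=\{\iy,\fp\}$, shows that the kernel has index $\leq6I$ in $\widetilde\Gamma$. This is impossible if $\ell>6I$.
\end{proof}

\section{The spaces $E_{ab}$}\label{Eab}

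This section involves only the fields $\F$ and $k$, subject to (\ref{hyp}). Let $\cA$ be a Manin set. Let $\Sigma$ consist of $1$ and of the characters which occur in the elements of $\cA$; by (\ref{manin}), $\Sigma^{-1}=\Sigma$. Put
$$w=\#\Sigma+2,\qquad m=\lceil10w\log q\rceil,\qquad \eta=\frac1{20m}.$$
Throughout \S\ref{Eab} we assume that
\begin{equation}\label{small}
m^7\leq q/10^4.
\end{equation}
Note that $(q-1)/w\geq2q/m=40\eta q$.

\subsection{Generating sets}

The group $G=\mathrm{PGL}_2(\F)$ acts on the space $k^P$ of functions $P\to k$. Let $E$ be the space of functions whose restriction to $\F^\times$ is a linear combination of elements of $\Sigma$, the values at $0$ and $\iy$ being arbitrary. It has dimension $w$, and it is stable under the stabilizer of $\{0,\iy\}$. For distinct $a,b,c\in P$ we may therefore define
$$E_{ab}=E_{ba}=\gamma E\quad\text{if }\gamma\{0,\iy\}=\{a,b\},\qquad R_{ab}^c=E_{ab}\cap(E_{ac}+E_{cb}).$$
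We put $R_{ab}^a=R_{ab}^b=0$. The space $R_{0\iy}^1$ contains the constants and the functions supported on $\{0,\iy\}$. By (\ref{manin}), it also contains the elements of $\cA$, extended by $0$. The sum of the $R_{0\iy}^c$ is stable under dilations, so it contains every character of $\Sigma$. Hence
\begin{equation}\label{span}
E_{ab}=\sum_{c\in P}R_{ab}^c.
\end{equation}

\begin{definition}
A subset $A$ of $P$ is \emph{generating} if $E_{ab}=\sum_{c\in A}R_{ab}^c$ for all $a\neq b$.
\end{definition}

\begin{lemma}\label{gen}
{\rm(i)} A non-zero linear form on $E_{ab}$ is non-zero on $R_{ab}^c$ for at least $(q-1)/w$ values of $c$.

{\rm(ii)} Draw $m$ points independently and uniformly from $P$, or from $P$ minus one point. They form a generating set with probability $\geq1-q^{-2}$.
\end{lemma}

\begin{proof}
Take $(a,b)=(0,\iy)$ and write $R^c=R_{0\iy}^c$. By (\ref{span}), there is a set $T\subset\F^\times$ with $\#T\leq w$ and $E=\sum_{c\in T}R^c$. Every dilate $tT$ has the same property. If $H$ is a subspace of $E$ of codimension $r$, we get $\sum_{c\in tT}\dim((H+R^c)/H)\geq r$. Summing over $t$ gives
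\begin{equation}\label{gain}
\sum_{c}\dim\big((H+R^c)/H\big)\geq(q-1)r/w.
\end{equation}
The case $r=1$ is (i). Each term of (\ref{gain}) is $\leq r$, so the mean of these terms over $P$, or over $P$ minus one point, is $\geq r/(2w)$. After $m$ draws, the expected codimension of the sum of the $R^c$ is thus at most $w(1-1/(2w))^m\leq q^{-4}$. There are at most $q^2$ pairs $\{a,b\}$, whence (ii).
\end{proof}

\subsection{Systems}

\begin{definition}
Let $d\in P$ and $B\subset P\setminus\{d\}$. Let $y=(y_b)_{b\in B}$ be a family in which $y_b$ is a linear form on $E_{db}$. A pair of distinct points $b,b'\in B$ is \emph{compatible} for $y$ if
$$y_b(u)+y_{b'}(u')=0\qquad\text{whenever }u\in E_{db},\ u'\in E_{db'},\ u+u'\in E_{bb'}.$$
We call $y$ a \emph{$d$-system on} $B$ if all pairs are compatible.
\end{definition}

It follows from the definitions that
\begin{equation}\label{prop}
(b,b')\text{ compatible and }y_{b'}=0\quad\Longrightarrow\quad y_b\text{ vanishes on }R_{db}^{b'}.
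\end{equation}

Take $d=\iy$ and $B=\F$. Translation by $b$ identifies $E$ with $E_{\iy b}$, so that a family is a function $y:\F\to E^*$. The affine group of $\F$ acts linearly on these families and preserves compatibility; the translations act by shifting the variable. We put $\|y\|=\#\{b:y_b\neq0\}/q$.

\begin{definition}
A family $y:\F\to E^*$ has \emph{error} $\leq\varepsilon$ if there is a set $Z\subset\F$, with $\#Z\leq\varepsilon q$, such that at most $\varepsilon q^2/m$ ordered pairs of points of $\F\setminus Z$ are incompatible.
\end{definition}

Both $\|y\|$ and the error are invariant under the affine group. The error of a linear combination is at most the sum of the errors of its terms.

\begin{lemma}\label{gap}
{\rm(i)} If $y$ has error $\leq\varepsilon$ and $\|y\|+\varepsilon\leq20\eta$, then $\|y\|\leq2\varepsilon$.

{\rm(ii)} Any $m^2$ families of error $\leq\eta/m^2$ have a non-trivial linear combination $y$ with $\|y\|\leq3\eta$.
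\end{lemma}

\begin{proof}
(i) Let $b\notin Z$ be such that $y_b\neq0$. By Lemma \ref{gen} (i), $y_b$ is non-zero on $R_{\iy b}^{b'}$ for at least $2q/m$ points $b'$. At most $20\eta q=q/m$ of them lie in $Z$ or in the support of $y$. By (\ref{prop}), the others are incompatible with $b$. So there are at most $\varepsilon q$ such $b$.

(ii) Let $Z$ be the union of the $m^2$ exceptional sets. Call a pair of points outside $Z$ bad if it is incompatible for one of the families. We have $\#Z\leq\eta q$, and there are at most $\eta q^2/m$ bad ordered pairs. Let $A$ consist of $m$ random points of $\F$. It meets $Z$ with probability $\leq1/20$. The number of $b$ which form a bad pair with a point of $A$ has expectation $\leq\eta q$, so it exceeds $2\eta q$ with probability $\leq1/2$. By Lemma \ref{gen} (ii), we can therefore choose $A$ generating, disjoint from $Z$, and with at most $2\eta q$ such $b$.

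Since $mw<m^2$, some non-trivial combination $y$ vanishes on $A$. By (\ref{prop}), it vanishes outside $Z$ and these points $b$.
\end{proof}

\subsection{Families with small error}

The next proof is a self-correction argument, of the kind introduced in \cite{BLR}.

\begin{proposition}\label{stable}
If $y$ has error $\leq\eta/m^2$, there is a constant $\iy$-system $y^0$ on $\F$ such that $\|y-y^0\|\leq7\eta$.
\end{proposition}

\begin{proof}
In the orbit of $y$ under the affine group, choose a maximal sequence $y^1,\ldots,y^s$ (possibly empty) all of whose non-trivial linear combinations $v$ satisfy $\|v\|>3\eta$. Let $V$ be its span. Lemma \ref{gap} (ii) gives $s<m^2$. So the elements of $V$ have error $\leq\eta$, and Lemma \ref{gap} (i) gives
\begin{equation}\label{dist}
\|v\|>19\eta\qquad\text{for }v\in V,\ v\neq0.
\end{equation}
By maximality, every element of the orbit is at distance $\leq3\eta$ from $V$.

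Let $\gamma$ be an affine map and $v=\sum c_iy^i\in V$. We claim that $\gamma v$ is at distance $\leq4\eta$ from $V$. Argue by induction on the number of terms. After adding one term, we have a $v'\in V$ with $\|\gamma v-v'\|\leq4\eta+3\eta$. The family $\gamma v-v'$ has error $\leq2\eta$, so Lemma \ref{gap} (i) brings the bound back to $4\eta$.

By (\ref{dist}), this $v'$ is unique; call it $\rho(\gamma)v$. The elements $\rho(\gamma)(v_1+v_2)-\rho(\gamma)v_1-\rho(\gamma)v_2$ and $\rho(\gamma\gamma')v-\rho(\gamma)\rho(\gamma')v$ of $V$ have $\|\cdot\|\leq12\eta$, hence are $0$. Thus $\rho$ is a linear representation of the affine group, of dimension $s<q-1$.

As $\ell\nmid q$, the translations act on $V$ through a sum of characters. The $q-1$ non-trivial characters of $\F$ are permuted transitively by the dilations, so none of them can appear. Every $v\in V$ is therefore at distance $\leq4\eta$ from all its translates and, by averaging, from a constant. We obtain a constant $y^0$ with $\|y-y^0\|\leq7\eta$.

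It remains to see that $y^0$ is a system. Comparing it with $y$, we find that it has at most $17\eta q^2$ incompatible ordered pairs. On the other hand, the compatibility of $(b,b+t)$ for $y^0$ does not depend on $b$. By dilation from the pair $(0,1)$, it is expressed by the vanishing at $t$ of certain linear combinations of elements of $\Sigma$. If such a combination is not $0$, its dilates span a space of dimension $\leq w$ with no common zero. Then $w$ dilates of its support cover $\F^\times$, and that support has at least $(q-1)/w$ points. This would give at least $40\eta q^2$ incompatible pairs.
\end{proof}

\subsection{Systems on a random set}

Let $N_d$ be the unipotent subgroup of $G$ which fixes $d$. Given $D\subset P$, we say that $d$ is \emph{rigid for} $D$ if $d\notin D$ and if every $d$-system on $D$ extends to an $N_d$-invariant $d$-system on $P\setminus\{d\}$.

\begin{proposition}\label{rigid}
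There are sets $A\subset D\subset P$, with $A$ generating, $\#A\leq m$ and $\#D\leq1001m^5$, such that at least $7/8$ of the points of $P$ are rigid for $D$.
\end{proposition}

\begin{proof}
Put $n=1000m^5$. Draw $m+n$ points independently and uniformly from $P$. Let $A$ consist of the first $m$ of them, let $b_1,\ldots,b_n$ be the others, and let $D$ consist of all of them. By Markov's inequality and Lemma \ref{gen} (ii), it is enough to show that a given $d$ fails to be rigid with probability $\leq1/20$.

We may take $d=\iy$. By (\ref{small}), $\iy\in D$ has probability $\leq1/500$. We condition on the contrary event, so that the points are uniform in $\F$. Excluding an event of probability $\leq q^{-2}$, we then fix a generating $A$.

For $A\subset B\subset\F$, let $S(B)$ be the space of $\iy$-systems on $B$. By (\ref{prop}), restriction embeds $S(B)$ in $S(A)$, whose dimension is $\leq m^2$. For any sequence $b_1,\ldots,b_N$ with $N\geq2$, we have
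$$S(A\cup\{b_1,\ldots,b_N\})=\bigcap_{i<j}S(A\cup\{b_i,b_j\}),$$
and at most $m^2$ pairs $\{i,j\}$ suffice to give this intersection. Choose such pairs. If $i$ belongs to none of them, omitting $b_i$ does not change the space. If $\{i,j\}$ is not one of them, the space is the intersection of the two spaces obtained by omitting $b_i$ and by omitting $b_j$.

Let now $b,b'$ be two further random points of $\F$. By symmetry between the indices (as in the sampling lemma of \cite{GW}), we get
$$\Pr\big[S(D\cup\{b\})\neq S(D)\big]\leq\frac{2m^2}{n},$$
$$\Pr\big[S(D\cup\{b,b'\})\neq S(D\cup\{b\})\cap S(D\cup\{b'\})\big]\leq\frac{2m^2}{n^2}.$$
Let $Z$ be the set of $b\in\F$ such that $S(D\cup\{b\})\neq S(D)$. By Markov's inequality, outside an event of probability $\leq40m^5/n+40m^6/n^2<0.041$, the following two properties hold: $\#Z\leq\eta q/m^2$, and $S(D\cup\{b,b'\})=S(D)$ for all but $\eta q^2/m^3$ ordered pairs outside $Z$. The excluded probabilities add up to less than $1/20$. We show that $\iy$ is then rigid.

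Let $y\in S(D)$. For $b\notin Z$, define $y_b$ by the unique extension of $y$ to $D\cup\{b\}$; for $b\in Z$, put $y_b=0$. The resulting family has error $\leq\eta/m^2$. Let $y^0$ be given by Proposition \ref{stable}, and let $a\in D$. If $b\notin Z\cup\{a\}$, the pair $(a,b)$ is compatible for $y-y^0$. By (\ref{prop}), $y_a-y^0$ vanishes on $R_{\iy a}^b$ for all but at most $8\eta q$ points $b$. As $8\eta q<(q-1)/w$, Lemma \ref{gen} (i) gives $y_a=y^0$. So $y^0$ extends $y$.
\end{proof}

\section{The number of non-vanishing twists}

\begin{theorem}\label{unc}
There is an absolute constant $c_0>0$ with the following property. Assume {\rm(\ref{hyp})}, and let $\cA$ be a Manin set which contains a non-constant function. Then at least $c_0\,q^{1/7}/\log q$ non-trivial characters occur in the elements of $\cA$.
\end{theorem}

\begin{proof}
The number of these characters is $w-3$, and it is $\geq1$. It is therefore enough to derive a contradiction from (\ref{small}). Take $A$ and $D$ as in Proposition \ref{rigid}, and let $M\subset k^P$ be the sum of the $E_{ab}$ for distinct $a,b\in D$. Since $A$ is generating, $M$ is already the sum of the $E_{ac}$ with $a\in D$, $c\in A$. Hence
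\begin{equation}\label{dimM}
\dim M\leq1001m^7<(q-1)/2.
\end{equation}

Let $z$ be a linear form on $k^P$ which vanishes on $M$, and let $d$ be rigid. The restrictions of $z$ to the $E_{db}$, $b\in D$, form a $d$-system on $D$. Extend it to an $N_d$-invariant system $y^d$ on $P\setminus\{d\}$. If $a\neq b$ are both rigid, we have
\begin{equation}\label{split}
z(u)=y^a_b(u)+y^b_a(u)\qquad\text{for }u\in E_{ab}.
\end{equation}
Indeed, it suffices to check this for $u\in R_{ab}^c$, $c\in A$. Write $u=u'+u''$, with $u'\in E_{ac}$ and $u''\in E_{cb}$. The compatibility of $(b,c)$ for $y^a$ gives $y_b^a(u)=y_c^a(u')=z(u')$; similarly $y_a^b(u)=z(u'')$.

Let $\theta\in\Sigma$, $\theta\neq1$. Write $\bar\theta$ for the inverse character, and extend both by $0$ at $0$ and $\iy$. Define $u_{ab}\in E_{ab}$ by
$$u_{\iy,1}=\bar\theta(x-1),\quad u_{\iy,-1}=-\bar\theta(x+1),\quad u_{0,1}=-\theta\Big(\frac x{x-1}\Big),\quad u_{0,-1}=\theta\Big(\frac{-x}{x+1}\Big),$$
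and let $\Theta$ be the sum of these four functions. Each of the points $d=\iy,0,1,-1$ is an index of two of them. The table gives these two in a coordinate $X$ on which $N_d$ acts by translations:
$$
\begin{array}{c|c|cc}
d& X&&\\ \hline
\iy & x & \bar\theta(X-1) & -\bar\theta(X+1)\\
0 & 1/x & -\bar\theta(1-X) & \bar\theta(-1-X)\\
1 & 1/(x-1) & \theta(X) & -\theta(X+1)\\
-1 & 1/(x+1) & -\theta(X) & \theta(X-1)
\end{array}
$$
In each row, an element of $N_d$ carries the first function to the negative of the second. If the four points are rigid, (\ref{split}) and the invariance of the $y^d$ therefore give $z(\Theta)=0$. In the same way, $z(\gamma\Theta)=0$ for every $\gamma\in G$ which maps the four points to rigid points. By Proposition \ref{rigid}, at least half of the elements of $G$ do so. As $z$ was arbitrary,
\begin{equation}\label{half}
\gamma\Theta\in M\quad\text{for at least half of the }\gamma\in G.
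\end{equation}

We next check that $\Theta$ is not constant on $\F$. For $x\in\F$ we have
$$\Theta(x)=(1-\theta(x))\,\bar\theta(x-1)-(1-\theta(-x))\,\bar\theta(x+1),$$
and in particular $\Theta(0)=\theta(-1)-1$. Suppose that $\Theta$ is constant on $\F$.

If $\theta(-1)=1$, the constant is $0$. Then, for each $x\neq0,\pm1$, either $x$ or $(x-1)/(x+1)$ belongs to $\ker\theta\setminus\{\pm1\}$. This set has at most $(q-5)/2$ elements, while there are $q-3$ such $x$, a contradiction.

If $\theta(-1)=-1$, the constant is $-2$, which is not $0$ since $\ell$ is odd by (\ref{hyp}). For $x\in\ker\theta$ we have $\Theta(x)=-2\bar\theta(x+1)$, so $x+1\in\ker\theta$. Starting from $x=1$, we reach $0\in\ker\theta$, again a contradiction.

Thus a non-trivial additive character occurs in the restriction of $\Theta$ to $\F$. The span of the affine transforms of this restriction then contains all $q-1$ such characters. So there are $\gamma_1,\ldots,\gamma_{q-1}\in G$ such that the $\gamma_i\Theta$ are linearly independent. By (\ref{half}) and averaging over $\gamma\in G$, there is a $\gamma$ for which at least half of the $\gamma\gamma_i\Theta$ lie in $M$. This contradicts (\ref{dimM}).
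\end{proof}

\begin{theorem}\label{main}
Let $f$ be a cuspidal newform of weight $2$ and trivial central character over the imaginary quadratic field $K$. There are a non-zero ideal $\fm$ and numbers $\ell_0$, $q_0$, depending only on $f$ and $\Omega$, with the following property. Let $\lambda$ be a prime of $\overline\Z$ above a prime number $\ell\geq\ell_0$, and let $\fp$ be a prime ideal of norm $q\geq q_0$, with $\ell\nmid q(q-1)$. Then the number of ray class characters $\chi$ modulo $\fm\fp$, ramified at $\fp$, for which $L(f,\chi,1)/\Omega$ is a $\lambda$-unit, is at least
$$c_0\,\frac{q^{1/7}}{\log q}.$$
If $K=\Q(i)$ or $\Q(\sqrt{-3})$, one can take for $\fm$ the level of $f$.
\end{theorem}

\begin{proof}
By Propositions \ref{p1} and \ref{p3}, Theorem \ref{unc} applies to the set of the $\f_g$. To each $\theta\neq1$ which occurs, Proposition \ref{p2} attaches a character $\chi$ as required, and $\chi$ determines $\theta$.
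\end{proof}

\begin{corollary}
For each $\ell\geq\ell_0$, the number of Hecke characters $\chi$ of finite order, with conductor of norm $\leq X$, for which $L(f,\chi,1)/\Omega$ is a $\lambda$-unit, is $\gg X^{8/7}/(\log X)^2$ as $X\to\iy$.
\end{corollary}

\begin{proof}
We may assume $\ell_0>3$, so that $K(\zeta_\ell)\neq K$. By Chebotarev's theorem, there are $\gg X/\log X$ primes $\fp$ with $X/2<N(\fm\fp)\leq X$ and $\ell\nmid q(q-1)$. The characters given by Theorem \ref{main} for different $\fp$ are distinct.
\end{proof}

Since $c_0$ is absolute, Theorem \ref{unc} also gives a statement over $\Q$ which is uniform in the form.

\begin{corollary}
Let $F$ be a newform of weight $2$ on $\Gamma_0(p)$, with $p$ prime and $\ell\nmid p(p-1)$, and let $\epsilon=\pm1$. Choose $\Omega^\epsilon$ so that the $\epsilon$-parts of the periods of $2\pi iF(\tau)\,d\tau/\Omega^\epsilon$ on $H_1(X_0(p),\Z)$ are $\lambda$-integral and not all $0$ modulo $\lambda$. Then $L(F,\chi,1)/\Omega^\epsilon$ is a $\lambda$-unit for at least $c_0\,p^{1/7}/\log p$ Dirichlet characters $\chi$ of conductor $p$ with $\chi(-1)=\epsilon$.
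\end{corollary}

\begin{proof}
For $x\in\F_p^\times$, the path from $\iy$ to $x/p$ is closed in $X_0(p)$. Let $\f(x)$ be the reduction of the $\epsilon$-part of its period; then $\f(-x)=\epsilon\f(x)$. The Fricke involution, of which $F$ is an eigenvector, carries this path to the Manin symbol $(-x:1)$. These symbols generate $H_1(X_0(p),\Z)$ and satisfy the two- and three-term relations (cf. \cite{Ma}). Hence $\f\neq0$, and (\ref{manin}) holds with $\f_0=\f_1=\f_2=\f$. As $\ell$ is odd, the first relation shows that $\f$ is not constant, so Theorem \ref{unc} applies.

For $\chi\neq1$ with $\chi(-1)=\epsilon$, the sum $\sum\bar\chi(x)\f(x)$ is the reduction of $L(F,\chi,1)/\Omega^\epsilon$ multiplied by a Gauss sum (cf. \cite{Ma}), and this Gauss sum is a $\lambda$-unit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Ash, G. Stevens, Modular forms in characteristic $\ell$ and special values of their $L$-functions, Duke Math. J. 53 (1986), 849--868.

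\bibitem{BLR} M. Blum, M. Luby, R. Rubinfeld, Self-testing/correcting with applications to numerical problems, J. Comput. System Sci. 47 (1993), 549--595.

\bibitem{BS} A. Burungale, H.-S. Sun, Quantitative non-vanishing of Dirichlet $L$-values modulo $p$, Math. Ann. 378 (2020).

\bibitem{Cr} J. E. Cremona, Hyperbolic tessellations, modular symbols, and elliptic curves over complex quadratic fields, Compositio Math. 51 (1984), 275--324.

\bibitem{GW} B. G\"artner, E. Welzl, A simple sampling lemma: analysis and applications in geometric optimization, Discrete Comput. Geom. 25 (2001), 569--590.

\bibitem{Hi} H. Hida, On the critical values of $L$-functions of $\GL(2)$ and $\GL(2)\times\GL(2)$, Duke Math. J. 74 (1994), 431--529.

\bibitem{JL} H. Jacquet, R. P. Langlands, Automorphic Forms on $\GL(2)$, Lecture Notes in Math. 114, Springer, 1970.

\bibitem{Kw1} J. Kwon, Bianchi modular symbols and $p$-adic $L$-functions, arXiv:2108.05592.

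\bibitem{Kw2} J. Kwon, Automorphic symbols and automorphic $L$-values of $\GL(2)$ over imaginary quadratic fields, arXiv:2610.11210.

\bibitem{LS} J. Lee, H.-S. Sun, Dynamics of continued fractions and distribution of modular symbols, arXiv:1902.06277.

\bibitem{Ma} Yu. I. Manin, Parabolic points and zeta functions of modular curves, Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 19--66.

\bibitem{Me} L. Merel, Symboles de Manin et valeurs de fonctions $L$, in: Algebra, Arithmetic, and Geometry, vol. II, Progr. Math. 270, Birkh\"auser, 2009.

\bibitem{Na} K. Namikawa, On mod $p$ nonvanishing of special values of $L$-functions associated with cusp forms on $\GL_2$ over imaginary quadratic fields, Kyoto J. Math. 52 (2012).

\bibitem{Ri} K. A. Ribet, Congruence relations between modular forms, Proc. Int. Congr. Math. (Warsaw, 1983), 503--514.

\bibitem{Se1} J.-P. Serre, Le probl\`eme des groupes de congruence pour $\SL_2$, Ann. of Math. 92 (1970), 489--527.

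\bibitem{Se2} J.-P. Serre, Arbres, amalgames, $\SL_2$, Ast\'erisque 46, 1977.

\bibitem{St} G. Stevens, The cuspidal group and special values of $L$-functions, Trans. Amer. Math. Soc. 291 (1985), 519--550.

\bibitem{Wi} C. Williams, $P$-adic $L$-functions of Bianchi modular forms, Proc. London Math. Soc. 114 (2017); arXiv:1404.2100.

\end{thebibliography}

\end{document}
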